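# Decomposable and semisimple Specht modules indexed by bihooks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the decomposable Specht modules indexed by bihooks for the Iwahori–Hecke algebra of type $B$, in every quantum characteristic $e\ge 3$ and over every field. This proves a conjecture of Speyer and Sutton, in the stronger form proposed by Muth, Speyer and Sutton. For equal parameters, we also determine which bihooks index irreducible Specht modules and which index semisimple ones. A further family of decomposable modules shows that $e=2$ behaves differently.

## 1. Introduction

In odd characteristic, every Specht module for the symmetric group is indecomposable [Ja78, Corollary 13.18]. The same holds for the Hecke algebra of type $A$ when the quantum characteristic $e$ is not $2$. For $e=2$, the decomposable Specht modules indexed by hooks were classified by Murphy [Mu80] and Speyer [Sp14].

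In type $B$, the Specht modules $S_\lambda$ are indexed by bipartitions and depend on a bicharge $\kappa=(\kappa_1,\kappa_2)$. They are indecomposable if $e\ge3$ and $\kappa_1\ne\kappa_2$ [FS16, Corollary 3.12]. For $\kappa_1=\kappa_2$, where one may take $\kappa=(0,0)$, Speyer and Sutton [SS20] found decomposable Specht modules indexed by *bihooks*, that is, by pairs of hooks.

Let $p\ge 0$ be the characteristic of the ground field $\mathbb F$. Write $(a|b)$ for the hook $(a+1,1^b)$, and $\bar a\in\{0,\dots,e-1\}$ for the remainder of $a$ modulo $e$. The known examples fall into two families.

- A bihook has **type I**, with parameters $k\ge j\ge1$, if up to conjugation and the order of its components it is $((ke),(je))$ or $((ke+r|s),(je+r|s))$, where $0\le r,s<e$ and $r+s\ne e-1$.
- A bihook has **type II** if it is $((r|s),(r|s))$ with $r,s\ge1$ and $r+s=e-1$.

**Theorem 1.1** ([SS20, Theorems 3.8 and 4.1], [MSS, §§5.1, 5.3]). *Let $\kappa=(0,0)$ and $k\ge j\ge1$. The module $S_{((ke),(je))}$ is decomposable if and only if*

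**(D)** *either $p\neq2$ and ($j\ge2$ or $p\nmid k+1$), or $p=2$ and $k\not\equiv j\pmod{2^l}$, where $2^{l-1}\le j<2^l$.*

*It is semisimple if and only if*

**(S)** *either $p\ne2$ and $p$ divides none of $k+j,k+j-1,\dots,k-j+2$; or $p=2$, $j=1$ and $k$ is even; or $p=2$, $j=2$ and $k\equiv1\pmod 4$.*

*A Specht module of type II is decomposable if and only if $p\ne2$.*

The semisimplicity criterion is the main theorem of [MSS]. Both papers carry their results over to type I using divided power functors. Speyer and Sutton conjectured that no other bihook gives a decomposable module when $e\neq2$ and $p\ne2$ [SS20, Conjecture 4.2], and proved this for bihooks of size at most $2e$. The conjecture was extended to $p=2$ in [MSS, §5.3]. Our first main result proves it in all characteristics.

**Theorem A.** *Let $e\ge3$ and let $\lambda$ be a bihook. Then $S_\lambda$ is decomposable if and only if $\kappa_1=\kappa_2$ and either $\lambda$ has type I and satisfies (D), or $\lambda$ has type II and $p\ne2$. If $\lambda$ has neither type, then every degree zero endomorphism of $S_\lambda$ is a scalar.*

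Our second main result extends the semisimplicity theorem of [MSS] to all bihooks.

**Theorem B.** *Let $e\ge3$, $\kappa=(0,0)$ and $\lambda=((c|d),(a|b))$. Then $S_\lambda$ is irreducible if and only if the following three conditions hold.*

- **(I1)** *$e\nmid a+d+1$ and $e\nmid b+c+1$. Also $e\nmid a+b+1$ if $ab\ne0$, and $e\nmid c+d+1$ if $cd\neq0$.*
- **(I2)** *$\min(a,c)\le\overline{\max(a,c)}$ and $\min(b,d)\le\overline{\max(b,d)}$.*
- **(I3)** *$(a-c)(b-d)\le0$.*

*It is reducible and semisimple if and only if $\lambda$ has type I and satisfies (S).*

Irreducibility in type $B$ was studied by Fayers [Fa10] for $e\in\{2,\infty\}$. Sutton [Su18] treated bihooks consisting of a row and a column, and we use her result as a base case.

To prove Theorem A, we attach to each endomorphism a leading permutation and encode it by a $4\times4$ array. Bounding homomorphisms between induced modules by a Mackey filtration goes back to Bernstein and Zelevinsky [BZ77], and related tableau arguments appear in [FS16]. Here the degree of the endomorphism turns out to be a signed count of cells of the array. Very few arrays have degree zero, and the KLR relations exclude those that do not come from the known families.

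Section 2 collects background. Section 3 introduces leading permutations, and Section 4 determines which of them occur in degree zero. Section 5 proves Theorems A and B and gives a further decomposable family for $e=2$. We do not obtain a classification for $e=2$.

## 2. Background

We assume $\kappa=(0,0)$ unless stated otherwise. Congruences are modulo $e$.

### 2.1. KLR algebras

Let $I=\mathbb Z/e\mathbb Z$. Let $\mathscr R_n$ be the KLR algebra of type $A^{(1)}_{e-1}$ over an arbitrary field $\mathbb F$, with generators $e(\mathbf i)$, $y_r$, $\psi_r$ as in [KMR12, §3]. The Hecke algebras of type $B$ arise as level two cyclotomic quotients [BK09]. We have $\deg y_r=2$ and $\deg\psi_re(\mathbf i)=-(\alpha_{i_r},\alpha_{i_{r+1}})$. For $e\ge3$ we use the following relations:

$$(y_{r+1}\psi_r-\psi_ry_r)e(\mathbf i)=e(\mathbf i)\quad\text{if }i_r=i_{r+1},\tag{2.1}$$

$$\psi_r^2e(\mathbf i)=\pm(y_r-y_{r+1})e(\mathbf i)\quad\text{if }i_r=i_{r+1}\pm1,\tag{2.2}$$

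$$(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\mathbf i)=\pm e(\mathbf i)\quad\text{if }i_r=i_{r+2}=i_{r+1}\pm1.\tag{2.3}$$

Modules are finite-dimensional and graded, and $\approx$ means isomorphism up to a grading shift. Irreducibility, semisimplicity and decomposability are unaffected by forgetting the grading [GG82]. In particular, $M$ is indecomposable if its algebra $\operatorname{End}^0(M)$ of degree zero endomorphisms is $\mathbb F$.

A *word* of $M$ is a sequence $\mathbf i$ with $e(\mathbf i)M\neq0$. We write $L(\mathbf i)$ for a one-dimensional module with word $\mathbf i$. In a *level one* module, $y_1$ acts as zero and every word begins with $0$.

### 2.2. Induction and restriction

We use the following facts from [KL09, §§2.6, 3.2] and [LV11, §2].

The induction product $\circ$ is exact, and $M\circ N$ and $N\circ M$ have the same composition factors up to shift. Simple modules are self-dual up to shift, and $(M\circ N)^\circledast\approx N^\circledast\circ M^\circledast$. Up to shift,
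$$\operatorname{Hom}(Y,M\circ N)\cong\operatorname{Hom}(\operatorname{Res}Y,N\boxtimes M).\tag{2.4}$$

Let $M$ be an $\mathscr R_{n_1}$-module. The restriction $\operatorname{Res}_{n',n''}(M\circ N)$ has a *Mackey filtration* by submodules $F_m\supseteq F_{m+1}$. Here $F_m$ is spanned by the $\psi_w(M\boxtimes N)$ for which $w$ sends at least $m$ of $1,\dots,n_1$ into $\{1,\dots,n'\}$. The quotient $F_m/F_{m+1}$ is induced from $\operatorname{Res}_{m,*}M\boxtimes\operatorname{Res}_{n'-m,*}N$ with its two middle tensor factors interchanged. The isomorphism is given by $u\otimes u'\mapsto\psi_{w_m}(u\otimes u')$, where $w_m$ is the minimal double coset representative.

For $i\in I$, let $\partial_iY$ be the $\mathscr R_{n-2}$-module obtained by applying a primitive idempotent of the nil-Hecke algebra to $\operatorname{Res}_{2\alpha_i,*}Y$. The functor $\partial_i$ is exact. Suppose $D$ is simple, with a word beginning $ii$ and no word beginning $iii$. Then $\partial_iD$ is simple, it determines $D$, and
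$$\operatorname{Res}_{2\alpha_i,*}D\approx (L(i)\circ L(i))\boxtimes\partial_iD.$$

### 2.3. Specht modules

The column-initial tableau $\mathtt T_\lambda$ is filled down successive columns, starting in the second component. The row-initial tableau $\mathtt T^\lambda$ is filled along successive rows, starting in the first component. Their residue sequences are $\mathbf i_\lambda$ and $\mathbf i^\lambda$.

The column Specht module $S_\lambda$ has generator $z_\lambda$ and basis $v_{\mathtt T}=\psi_{w_{\mathtt T}}z_\lambda$, where $\mathtt T=w_{\mathtt T}\mathtt T_\lambda$ runs over the standard tableaux. The row Specht module $S^\lambda$ has generator $z^\lambda$. For a hook $(a|b)$, the defining relations are $e(\mathbf i_\lambda)z_\lambda=z_\lambda$, $y_rz_\lambda=0$, $\psi_rz_\lambda=0$ for $r\ne b+1$, and, if $a>0$, $\psi_1\cdots\psi_{b+1}z_\lambda=0$.

We need five standard facts.

- **(S1)** $S_{(\nu,\mu)}\approx S_\mu\circ S_\nu$ and $S^{(\nu,\mu)}\approx S^\nu\circ S^\mu$, with generators corresponding [KMR12, §8].
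- **(S2)** There is a non-degenerate homogeneous pairing $\langle\,,\rangle$ of $S_\lambda$ with $S^\lambda$, for which each KLR generator is self-adjoint. The vector $z^\lambda$ pairs non-trivially only with the degree of $v_{\mathtt T^\lambda}$ ([KMR12, Theorem 7.25], [BKW11, Lemma 3.12]).
- **(S3)** The sign twist of $S^\lambda$ is $S_{\lambda'}$, with generators corresponding [KMR12, Theorem 8.5].
- **(S4)** If $w\mathtt T_\lambda$ is not standard, then $\psi_wz_\lambda$ is a combination of vectors $v_{\mathtt T}$ with $w_{\mathtt T}<w$ in the Bruhat order. For any $w$, changing the reduced expression changes $\psi_wz_\lambda$ by such a combination [BKW11, §4].
- **(S5)** The $i$-restriction $e_iS_\lambda$ is filtered by shifts of the Specht modules obtained by removing one $i$-node [BKW11, Theorem 4.11].

For $e\ge3$, we have $\operatorname{End}(S_\lambda)=\mathbb F$ in level one, and also in level two when $\kappa_1\ne\kappa_2$ [FS16, §3].

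Put $A_x=L(1,\dots,x)$ and $B_y=L(-1,\dots,-y)$. The presentation and basis give $\operatorname{Res}_{\alpha_0,*}S_{(a|b)}\approx L(0)\boxtimes(B_b\circ A_a)$. By the Mackey filtration,
$$\partial_0\bigl(S_{(a|b)}\circ S_{(c|d)}\bigr)\approx B_b\circ A_a\circ B_d\circ A_c.\tag{2.5}$$

The next statement is Sutton's theorem for the bicharges $(1,-1)$ and $(0,0)$.

**Theorem 2.1** ([Su18, §6]). *Let $e\ge3$. For $x,y\ge1$, the module $B_y\circ A_x$ is irreducible if and only if $e\nmid x+y+1$. For $x,y\ge0$, the same criterion holds for $S_{((x+1),(1^{y+1}))}$.*

### 2.4. Divided power functors

The following reduction is the one used in [Sp14, Theorem 3.2], [SS20, §4] and [MSS, §5.1]. It rests on the categorical $\mathfrak{sl}_2$-action [CR08, KK12].

**Lemma 2.2.** *Suppose $\lambda$ has no addable $i$-nodes, and let $\lambda^-$ be obtained by deleting its $t$ removable $i$-nodes. Then $e_i^{(t)}$ and $f_i^{(t)}$ are inverse equivalences between the modules killed by $f_i$ in the block of $\lambda$ and the modules killed by $e_i$ in the block of $\lambda^-$. They exchange $S_\lambda$ and $S_{\lambda^-}$ up to shift.*

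We call bipartitions linked by such steps *equivalent*. Their Specht modules have isomorphic graded endomorphism algebras and isomorphic submodule lattices.

**Lemma 2.3.** *If $a\equiv c$, $b\equiv d$ and $e\nmid a+b+1$, then $((c|d),(a|b))$ is equivalent to $((c-\bar c\,|\,d-\bar d),(a-\bar a\,|\,b-\bar b))$.*

*Proof.* Put $r=\bar a$ and $s=\bar b$. Every addable node has residue $r+1$, $0$ or $-s-1$.

If $r>0$, apply Lemma 2.2 with $i=r$. This replaces $(r,s)$ by $(r-1,s-1)$ if $r+s=e$, and by $(r-1,s)$ otherwise. If $r=0<s$, take $i=-s$, which replaces $s$ by $s-1$. In each case the new sum differs from $e-1$, so we may continue until $r=s=0$. ∎

## 3. Leading permutations

In Sections 3 and 4 we assume $e\ge3$ and fix
$$\lambda=(\nu,\mu),\qquad \mu=(a|b),\qquad \nu=(c|d).$$
Put $M=S_\mu$, $N=S_\nu$, $n_1=|\mu|$ and $n_2=|\nu|$, so that $S_\lambda\approx M\circ N$. Conjugating $\lambda$ replaces $(a,b,c,d)$ by $(d,c,b,a)$.

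### 3.1. Definition

For a permutation $w$, let $m(w)$ be the number of $r\le n_1$ with $w(r)\le n_2$. If $w'\le w$, then $m(w')\ge m(w)$.

Let $\varphi$ be a non-zero homogeneous endomorphism of $S_\lambda$, and define $f(u)=\langle\varphi(u),z^\lambda\rangle$. Since $z^\lambda$ generates $S^\lambda$, we have $f\neq0$. Among the $w$ with $f(\psi_wz_\lambda)\ne0$, keep those with $m(w)$ maximal. A Bruhat-minimal one of these is called a *leading permutation* of $\varphi$.

**Lemma 3.1.** *Let $w$ be a leading permutation of $\varphi$. Then $f(\psi_wz_\lambda)\ne0$ for every reduced expression of $w$, and $w\mathbf i_\lambda=\mathbf i^\lambda$. Both $w\mathtt T_\lambda$ and $w^{-1}\mathtt T^\lambda$ are standard. Moreover, $w^{-1}$ is a leading permutation of an endomorphism of $S_{\lambda'}$ of the same degree.*

*Proof.* We have $f(\psi_{w'}z_\lambda)=0$ for all $w'<w$. So (S4) gives the independence of the reduced expression and the standardness of $w\mathtt T_\lambda$. The residue condition follows from $e(\mathbf i^\lambda)z^\lambda=z^\lambda$.

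Let $\varphi^*$ be the adjoint of $\varphi$. Reversing reduced expressions gives
$$f(\psi_wz_\lambda)=\langle z_\lambda,\varphi^*(\psi_{w^{-1}}z^\lambda)\rangle,$$
and likewise for every other permutation. By (S3), $\varphi^*$ is an endomorphism of $S_{\lambda'}$ with leading permutation $w^{-1}$. Hence $w^{-1}\mathtt T^\lambda$ is standard. ∎

### 3.2. Arrays and degrees

The word $\mathbf i_\lambda$ is the concatenation of four *source segments*,
$$(0,-1,\dots,-b),\quad(1,\dots,a),\quad(0,-1,\dots,-d),\quad(1,\dots,c).$$
The word $\mathbf i^\lambda$ is the concatenation of four *target segments*,
$$(0,1,\dots,c),\quad(-1,\dots,-d),\quad(0,1,\dots,a),\quad(-1,\dots,-b).$$

A leading permutation $w$ is increasing on each source segment, and $w^{-1}$ is increasing on each target segment. So $w$ is determined by its *array* $x=(x_{ij})$, where $x_{ij}$ counts the strands from the $i$th source segment to the $j$th target segment. The row sums are $b+1,a,d+1,c$, and the column sums are $c+1,d,a+1,b$. Conjugation transposes the array.

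The corner of a hook precedes its other nodes in a standard tableau. Thus Lemma 3.1 gives:

**(A1)** If row 2 is non-zero, the first non-zero entry of row 1 lies weakly to the left of that of row 2. The same holds for rows 3 and 4, and, with "above" in place of "to the left", for columns 1, 2 and for columns 3, 4.

To record residues, define the *incoming states* of cell $(i,j)$ by
$$\rho_{ij}=1+(-1)^i\sum_{j'<j}x_{ij'},\qquad \sigma_{ij}=(-1)^{j+1}\sum_{i'<i}x_{i'j}\qquad\text{in }I.$$
Its *outgoing states* are $\rho_{i,j+1}$ and $\sigma_{i+1,j}$. Put
$$\hat a=a+1,\qquad\hat b=-b,\qquad\hat c=c+1,\qquad\hat d=-d\qquad\text{in }I.$$
The rows start in state $1$ and end in states $\hat b,\hat a,\hat d,\hat c$. The columns start in state $0$ and end in states $\hat c,\hat d,\hat a,\hat b$.

In state $t$, the next letter of an increasing segment is $t$, and that of a decreasing segment is $t-1$. The strands of a cell spell a consecutive subword of both its segments. As $e\geq3$, a word of length at least two cannot be both increasing and decreasing. We obtain:

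**(A2)** If $i+j$ is odd and $x_{ij}>0$, then $\rho_{ij}=\sigma_{ij}$, and both states change by the same amount. If $i+j$ is even, then $x_{ij}\le1$. In that case $x_{ij}=1$ forces $\rho_{ij}-\sigma_{ij}=(-1)^{i+1}$, and the cell interchanges the two states.

Let $\chi_{ij}=1$ if the two incoming states of $(i,j)$ are equal, and $\chi_{ij}=0$ otherwise. By (A2), one may use the outgoing states instead. Define
$$h(x)=\sum_{i,j}(-1)^{i+j}\chi_{ij}.$$
Write $\delta_{ab}=1$ if $\hat a=\hat b$ and $\delta_{ab}=0$ otherwise, and similarly for the other pairs of letters.

The permutation $w_{\mathtt T^\lambda}$ has array
$$x^0=\begin{pmatrix}0&0&1&b\\0&0&a&0\\1&d&0&0\\c&0&0&0\end{pmatrix},$$
and reading off the states gives
$$h(x^0)=-4+\delta_{ab}+\delta_{cd}+\delta_{ad}+\delta_{bc}-\delta_{ac}-\delta_{bd}.\tag{3.1}$$

**Lemma 3.2.** *Let $x$ be the array of a leading permutation of $\varphi$. Then $\deg\varphi=h(x^0)-h(x)$. If $x\ne x^0$, then $x_{11}=1$.*

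*Proof.* Let $\varepsilon_t$, for $t\in I$, be orthonormal vectors. The map $\alpha_t\mapsto\varepsilon_t-\varepsilon_{t+1}$ preserves the bilinear form.

The cells to the left of $(i,j)$ have total content $(-1)^i(\varepsilon_1-\varepsilon_{\rho_{ij}})$. Those above it have total content $(-1)^{j+1}(\varepsilon_0-\varepsilon_{\sigma_{ij}})$. Each crossing of $w$ is, for a unique $(i,j)$, between a strand to the left of $(i,j)$ and a strand above it, and all such pairs cross. Therefore
$$\deg\psi_we(\mathbf i_\lambda)=\sum_{i,j}(-1)^{i+j}\bigl(\varepsilon_1-\varepsilon_{\rho_{ij}},\,\varepsilon_0-\varepsilon_{\sigma_{ij}}\bigr).$$

For fixed $j$, the sum $\sum_i(-1)^i(\varepsilon_1-\varepsilon_{\rho_{ij}})$ is the content of the first $j-1$ target segments, so it is independent of $x$. The same applies with rows and columns exchanged. On expanding, we see that the degree is $h(x)$ plus a constant independent of $x$. By (S2), $\deg\varphi+\deg\psi_wz_\lambda=\deg v_{\mathtt T^\lambda}$, which proves the formula.

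If $x_{11}=0$, then (A1) forces the upper left $2\times2$ block to vanish. The row and column sums force the lower right block to vanish too. They then give $x_{13}=1+x_{24}$ and $x_{31}=1+x_{42}$, so $x=x^0$ by (A2). ∎

### 3.3. Obstructions

Let $w$ be a leading permutation of $\varphi$, and put $m=m(w)$. Pairing $\varphi(u)$ with the subspace $S^\nu\boxtimes S^\mu$ of $S^\lambda$ defines, up to shift, a homomorphism
$$\Phi:\operatorname{Res}_{n_2,n_1}S_\lambda\longrightarrow N\boxtimes M,$$
through which $f$ factors. The functional $f$ vanishes on the submodule $F_{m+1}$. Since $z^\lambda$ generates $S^\nu\boxtimes S^\mu$, so does $\Phi$.

**Lemma 3.3.** *Suppose the array of $w$ has $x_{11}=1$ and $x_{22}=0$. Then none of the following can hold:*

1. *$x_{12}=b>0$, $e\mid b$ and $x_{23}>0$;*
2. *$x_{21}=c>0$, $e\mid c$ and $x_{32}>0$;*
3. *$x_{21}=0$, $x_{13}=1$ and $x_{23}>0$.*

*Proof.* Let $\mathtt U$ and $\mathtt V$ be the standard $\mu$- and $\nu$-tableaux recording the relative order of the entries in each component of $w\mathtt T_\lambda$. Then $w=w'w_m(w_{\mathtt U}\times w_{\mathtt V})$, where $w'\in\mathfrak S_{n_2}\times\mathfrak S_{n_1}$ and the lengths add. Define
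$$\Psi(u)=\Phi\bigl(\psi_{w_m}(u\otimes v_{\mathtt V})\bigr)\qquad(u\in M).$$
Lemma 3.1 gives $\Psi(v_{\mathtt U})\ne0$.

By the description of $F_m/F_{m+1}$, the map $\Psi$ is an $\mathscr R_m\otimes\mathscr R_{n_1-m}$-homomorphism. The second factor acts on the first $n_1-m$ strands of the level one module $M$ in the target. Hence $\ker\Psi$ is a submodule containing $y_{m+1}M$, and containing $e(\mathbf i)M$ whenever $i_{m+1}\ne0$. In cases 1 and 3 we show that $v_{\mathtt U}\in\ker\Psi$. Case 2 is the conjugate of case 1.

In case 1, the entries $1,\dots,m$ of $\mathtt U$ fill $\pi=(q|b)$, where $q=x_{21}$, with $m$ at the foot of the leg. The entry $m+1$ is in the arm and has residue $0$, so $q\equiv-1$. Both $m$ and $m+1$ have residue $0$.

We have $v_{\mathtt U}\in\mathscr R_mz_\mu$, which is a quotient of $S_\pi$. The foot is the only removable $0$-node of $\pi$, so $e_0S_\pi\approx S_{(q|b-1)}$ by (S5). The element $y_m$ acts on this module as an endomorphism of positive degree, hence as zero. Now (2.1) gives $v_{\mathtt U}=y_{m+1}\psi_mv_{\mathtt U}\in\ker\Psi$.

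In case 3, the entries $1,\dots,m+1$ lie in the first column of $\mathtt U$, and $m+2$ is in the first node of the arm. The entries $m,m+1,m+2$ have residues $1,0,1$. Since $w_{\mathtt U}$ fixes $1,\dots,m+1$ and $\psi_mz_\mu=0$, we have $\psi_mv_{\mathtt U}=0$. By (2.3),
$$v_{\mathtt U}=\pm\psi_{m+1}(\psi_m\psi_{m+1}v_{\mathtt U}).$$
The bracketed vector has residue $1$ in position $m+1$. So it lies in $\ker\Psi$, and therefore so does $v_{\mathtt U}$. ∎

**Lemma 3.4.** *Suppose $\mu=\nu$, $ab\ne0$, $e\mid a+b+1$ and $m(w)=n_1$. Then $a+b+1=e$.*

*Proof.* Suppose $a+b+1\ge2e$. If $a<e$ or $\bar a=e-1$, then $b\ge e$ and $\bar b\ne e-1$. Conjugating if necessary, we may therefore assume that $a\ge e$ and $r:=\bar a\le e-2$.

Let $U=L(0,1,\dots,r)$, with content $\gamma$ and length $\ell=r+1$. Let $M_1$ be the sum of the word spaces of $M$ whose last $\ell$ letters have content $\gamma$. Define $M_2$ similarly using the first $\ell$ letters. Both are non-zero. We claim that each is a direct sum of copies of $U$ under the action of those $\ell$ strands.

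The foot of $\mu$ has residue $r+1$, which does not occur in $\gamma$. So in any tableau contributing to $M_1$, the last $\ell$ entries lie in the arm. Thus $M_1=\mathscr R_{n_1-\ell}z_\mu$, and the relations on $z_\mu$ give the claim for $M_1$.

Since $-1$ does not occur in $\gamma$, every word of $M_2$ begins $0,1,\dots,r$. Hence $\psi_1,\dots,\psi_r$ kill $M_2$. So does $y_1$, and then so do $y_2,\dots,y_\ell$ by (2.2). This proves the claim.

The map $\Phi$ is non-zero on $F_{n_1}=M\boxtimes M$. As $\operatorname{End}(M\boxtimes M)=\mathbb F$, it is injective there. Choose non-zero $u_1\in M_1$ and $u_2\in M_2$. Under the action of the middle $2\ell$ strands, $u_1\otimes u_2$ generates a quotient of $U\circ U$. Applying $\Phi$ and then projecting $M_1\boxtimes M_2$ onto a suitable summand, we obtain a homomorphism
$$\operatorname{Res}_{\gamma,\gamma}(U\circ U)\longrightarrow U\boxtimes U$$
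that is non-zero on the generator of $U\circ U$.

However, $U\circ U\approx S_{((\ell),(\ell))}$, and $((\ell),(\ell))$ is equivalent to the empty bipartition because $\ell<e$. By (2.4), the space of such homomorphisms is one-dimensional. It is spanned by the projection onto the top Mackey quotient, which kills the generator. This is a contradiction. ∎

## 4. Specht module endomorphisms

Call $\lambda$ *reduced* if the conditions $\hat a=\hat c$, $\hat b=\hat d$, $\hat a\neq\hat b$ together imply $\hat a=1$ and $\hat b=0$. This property is preserved by conjugation. Lemma 2.3 replaces any bihook by an equivalent reduced one.

**Proposition 4.1.** *Suppose $\lambda$ is reduced and $\operatorname{End}^0(S_\lambda)\ne\mathbb F$. Then either $\lambda$ has type II, or one of $\lambda,\lambda'$ consists of two rows whose lengths are congruent modulo $e$ and at least $e$.*

*Proof.* If every non-zero $\varphi\in\operatorname{End}^0(S_\lambda)$ had leading array $x^0$, then $\varphi\mapsto f(v_{\mathtt T^\lambda})$ would be injective. So some $\varphi$ of degree zero has a leading array $x$ with $x_{11}=1$. We use (A2) throughout.

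We have
$$\chi_{11}=0,\qquad\chi_{12}=\chi_{21}=1,\qquad\chi_{44}=\delta_{bc},\qquad(\rho_{22},\sigma_{22})=(1+x_{21},-x_{12}).$$
Comparing row and column sums gives
$$x_{34}=x_{12}+x_{13}-x_{24}-x_{44},\qquad x_{43}=x_{21}+x_{31}-x_{42}-x_{44},\tag{4.1}$$
$$x_{13}+x_{31}+x_{33}=1+x_{22}+x_{24}+x_{42}+x_{44}.\tag{4.2}$$

Suppose first that $x_{13}=1$. Then $x_{12}\equiv-1$, so $x_{12}\ge2$, and $x_{34}>0$ by (4.1). Cell $(1,4)$ has incoming states $(0,0)$, so $\sigma_{24}=\hat b$. Cell $(2,4)$ therefore has states $(\hat a,\hat b)$ if $x_{24}=0$, while $x_{24}=1$ forces $\hat a=\hat b$. Also $\sigma_{44}=\hat d$, so $\hat b=\hat d-x_{44}$. In summary, $x_{13}=1$ implies
$$\sigma_{22}=\sigma_{23}=1,\quad\chi_{13}=0,\quad\chi_{14}=\chi_{34}=1,\quad\chi_{24}=\delta_{ab}-x_{24},\quad\delta_{bd}=1-x_{44}.\tag{4.3}$$
Symmetrically, $x_{31}=1$ implies
$$\rho_{22}=\rho_{32}=0,\quad\chi_{31}=0,\quad\chi_{41}=\chi_{43}=1,\quad\chi_{42}=\delta_{cd}-x_{42},\quad\delta_{ac}=1-x_{44}.\tag{4.4}$$

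Up to conjugation, there are three cases.

**Case 1: $x_{13}=x_{31}=1$.** Here $\chi_{22}=0$ and $\chi_{23}=\chi_{32}=x_{22}$. By Lemma 3.2, (3.1), (4.3) and (4.4),
$$\deg\varphi=2x_{22}+x_{24}+x_{42}+2x_{44}+\delta_{ad}-\chi_{33}.$$
This is positive if $x_{22}=1$. If $x_{22}=0$, then $x_{23}=x_{32}=0$, so $(\rho_{33},\sigma_{33})=(0,1)$ and $\chi_{33}=0$. By (4.2), one of $x_{24},x_{42},x_{44}$ is non-zero, so the degree is again positive. This case does not occur.

**Case 2: $x_{13}=1$ and $x_{31}=0$.** By (A1), $x_{41}=0$. Hence $x_{21}=c$, $\chi_{31}=\chi_{41}$, $\rho_{22}=\hat c$ and $\rho_{32}=\rho_{42}=1$.

If $x_{22}=0$, then $\chi_{22}=\chi_{23}$ and $\chi_{32}=1$. If $x_{22}=1$, then $\chi_{22}=\chi_{32}=0$ and $\chi_{23}=1$. Either way $\chi_{22}-\chi_{23}-\chi_{32}=-1$, and we obtain
$$\deg\varphi=x_{24}+x_{44}+(\delta_{cd}-\chi_{42})+(\delta_{ad}-\chi_{33})+(\chi_{43}-\delta_{ac}).$$
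Equation (4.2) reads $x_{33}=x_{22}+x_{24}+x_{42}+x_{44}$. So at most one term on its right is non-zero, and if one is, then $x_{33}=1$ and $\chi_{33}=0$.

If $x_{44}=1$, then $\hat c=\sigma_{44}=\hat d$, so $\deg\varphi\ge1+(1-\chi_{42})-\delta_{ac}$. This is positive unless $\chi_{42}=\delta_{ac}=1$. In that event $\hat a=\hat c=\hat d$, and the term $\delta_{ad}=1$ makes the degree positive.

Hence $x_{44}=0$. It follows that $\hat b=\hat d$ and $\chi_{43}=\delta_{ac}$, so
$$\deg\varphi=x_{24}+(\delta_{cd}-\chi_{42})+(\delta_{ab}-\chi_{33}).\tag{4.5}$$
Each remaining possibility with $x_{33}=1$ makes (4.5) positive:

- If $x_{24}=1$, then $\delta_{ab}=1$ by (4.3).
- If $x_{22}=1$, then $\hat c=0$ and $\sigma_{32}=0$. So $x_{32}=0$ and $\hat d=\sigma_{42}=0$, giving $\delta_{cd}=1$ and $\chi_{42}=0$.
- If $x_{42}=1$, then $\chi_{42}=0$, $\hat d=1$ and $\rho_{33}=\sigma_{42}=2$. As $x_{33}=1$, we get $\sigma_{33}=1$. Thus $a-c=x_{23}\equiv0$. Now $\hat a=\hat c$ and $\hat b=\hat d=1$. Since $\lambda$ is reduced, $\delta_{ab}=1$.

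So $x_{22}=x_{24}=x_{42}=x_{33}=x_{44}=0$. Then $x_{23}=a-c$, and (4.1) gives $x_{43}=c$.

Suppose $c>0$. Then $\chi_{43}=1$, so $\hat a=\hat c$, and (A1) gives $x_{32}>0$. Lemma 3.3(2) shows that $\hat c\ne1$. Since $\lambda$ is reduced, $\hat a=\hat b=\hat c=\hat d\neq1$. Then $\chi_{42}=0$ and (4.5) is positive, a contradiction.

Thus $c=0$, and Lemma 3.3(3) gives $a=0$. Both components of $\lambda$ are columns. Their lengths $b+1$ and $d+1$ are congruent, and both are at least $x_{12}+1\ge e$, as required.

**Case 3: $x_{13}=x_{31}=0$.** By (A1), $x_{14}=x_{41}=0$. By (4.2), $x_{33}=1$ and $x_{22}=x_{24}=x_{42}=x_{44}=0$. Hence
$$x=\begin{pmatrix}1&b&0&0\\c&0&a-c&0\\0&d-b&1&b\\0&0&c&0\end{pmatrix}.$$
Cell $(3,3)$ gives $a-c\equiv b-d$. If $b>0$, cell $(3,4)$ gives $a\equiv c$. If $b=0$, cell $(3,2)$ has incoming states $(1,0)$, so $d=0$. In both cases $\hat a=\hat c$ and $\hat b=\hat d$.

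If $a>c$, then cell $(2,3)$ gives $\hat c=0$. As $\lambda$ is reduced, $\hat b=0$. Lemma 3.3(1) now forces $b=0$, and so $d=0$. Thus $\lambda$ consists of two rows of lengths divisible by $e$. The possibility $d>b$ is conjugate to this one.

Finally, suppose $\mu=\nu$, with content $\alpha$. Then $m(w)=n_1$, and $w_{\mathtt T^\lambda}$ is obtained from $w$ by crossing the first $n_1$ strands over the last $n_1$. Hence
$$0=\deg\varphi=-(\alpha,\alpha)=2\delta_{ab}-2,$$
so $e\mid a+b+1$. If $ab=0$, then $\lambda$ consists of two rows or two columns of lengths divisible by $e$. Otherwise $\lambda$ has type II by Lemma 3.4. ∎

## 5. Main results

### 5.1. The decomposable cases

*Proof of Theorem A.* If $\kappa_1\ne\kappa_2$, then $\operatorname{End}(S_\lambda)=\mathbb F$ by [FS16]. So let $\kappa=(0,0)$ and $\lambda=((c|d),(a|b))$, and suppose $\operatorname{End}^0(S_\lambda)\ne\mathbb F$.

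If $\lambda$ is reduced, Proposition 4.1 shows that it has type I or II. Otherwise $a\equiv c$, $b\equiv d$ and $e\nmid a+b+1$. Apply Proposition 4.1 to the reduced bihook of Lemma 2.3, which is not of type II. We find that either $b,d<e\le a,c$ or $a,c<e\le b,d$. Hence $\lambda$ has type I.

It follows that $S_\lambda$ is indecomposable outside types I and II. Type II is covered by Theorem 1.1.

For type I, Lemma 2.3 shows that $((ke+r|s),(je+r|s))$ is equivalent to $((ke+1),(je+1))$. By Lemma 2.2 with $i=0$, this is equivalent to $((ke),(je))$. The same holds with $k$ and $j$ interchanged, and $S_{((je),(ke))}$ is dual to $S_{((ke),(je))}$ up to shift. Conjugation corresponds to duality followed by the sign twist. Thus a Specht module of type I is decomposable, or semisimple, exactly when $S_{((ke),(je))}$ is. Theorem 1.1 completes the proof. ∎

### 5.2. The semisimple cases

*Proof of Theorem B.* Irreducibility and the conditions (I1)–(I3) are both unchanged by conjugating $\lambda$ or by interchanging its components.

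*Necessity of (I1)–(I3).* Suppose $S_\lambda$ is irreducible. By (2.5),
$$X=B_b\circ A_a\circ B_d\circ A_c$$
is irreducible. So is every reordering of this product, and hence so is the product of any two of its factors.

Theorem 2.1 now gives (I1), except when one of the sums $a+d+1$, $b+c+1$ is divisible by $e$ and has a zero term. By symmetry, we need only exclude the case $d=0$, $e\mid a+1$.

In that case, let $Z=L(0,1,\dots,a+c+1)$, a quotient of $L(0,\dots,a)\circ S_{(c|0)}$. By (S2), the restriction of $S_{(a|b)}$ maps onto $L(0,\dots,a)\boxtimes B_b$. So the top Mackey quotient of $\operatorname{Res}_{*,b}S_\lambda$ maps onto $Z\boxtimes B_b$. By (2.4), the simple module $S_\lambda$ embeds in $B_b\circ Z$. This is impossible, because $S_\lambda$ has a word beginning $00$ and $B_b\circ Z$ does not.

For (I2), suppose by symmetry that $\bar c<a\le c$. Apply $\partial_1,\dots,\partial_{\bar c}$ in turn to the simple module $A_c\circ A_a$. The result is a simple module that is a product of two non-empty increasing segments with the same first letter. The first segment has length $c-\bar c$, which is divisible by $e$. So their concatenation is a one-dimensional proper quotient, a contradiction.

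For (I3), let $S'=S_{(a|d)}\circ S_{(c|b)}$. By (2.5), $\partial_0S'$ is a reordering of $X$, so $\partial_0S'\approx\partial_0S_\lambda$. Therefore $S_\lambda$ is a composition factor of $S'$ up to shift, and $\dim S_\lambda\le\dim S'$. With $n=|\lambda|$,
$$\dim S_\lambda=\frac{n!}{(a+b+1)(c+d+1)\,a!\,b!\,c!\,d!},$$
and $\dim S'$ is obtained by interchanging $b$ and $d$. Hence
$$0\le(a+b+1)(c+d+1)-(a+d+1)(b+c+1)=(a-c)(d-b).$$

*Sufficiency of (I1)–(I3).* After interchanging components if necessary, (I2) and (I3) say that $a\le\bar c$ and $d\le\bar b$. We induct on $|\lambda|$. If $a=d=0$, Theorem 2.1 applies. Otherwise, by conjugation, assume $a\ge1$.

Every addable node has residue $a+1$, $c+1$, $0$, $-b-1$ or $-d-1$. None of these is congruent to $a$. For the first three, this follows from $1\le a\le\bar c$. For the last two, it follows from (I1), noting that $b=0$ implies $d=0$.

So Lemma 2.2 applies with $i=a$. It lowers $a$ by one. It lowers $c$, $b$, $d$ by one exactly when $\bar c=a$, $\bar b=e-a$, $d=e-a$, respectively. The inequalities $a\le\bar c$ and $d\le\bar b$ therefore persist. The residues $\hat a,\hat b,\hat c,\hat d$ are changed by the transposition $(a,a+1)$ of $I$, so (I1) persists as well. By induction, $S_\lambda$ is irreducible.

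*Reducible semisimple modules.* Such a module is decomposable, so it has type I or II by Theorem A. We saw in §5.1 that a module of type I is semisimple exactly when (S) holds, and it is then reducible.

If $\lambda$ has type II, then $\partial_0S_\lambda$ has composition length at least four, by (2.5) and Theorem 2.1. Hence so does $S_\lambda$. On the other hand, only two standard $\lambda$-tableaux have residue sequence $\mathbf i_\lambda$ [SS20, Lemma 3.3], so $\dim\operatorname{End}(S_\lambda)\le2$. Thus $S_\lambda$ is not semisimple. ∎

**Example.** Let $e=3$. The module $S_{((7,1),(4,1))}$ has type I with $(k,j)=(2,1)$. It is semisimple if $p\ne3$ and indecomposable if $p=3$. Over every field, $S_{((7,1^3),(4,1^3))}$ is reducible and indecomposable, and $S_{((7,1),(1^5))}$ is irreducible.

### 5.3. Quantum characteristic 2

When $e=2$, the module $S_\lambda$ is decomposable if one of its components indexes a decomposable Specht module. In addition, rows may be replaced by columns in the families above [SS20, §5]. The following family arises in neither of these ways.

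**Proposition 5.1.** *Let $e=2$, $k\ge1$ and $p\mid k+1$. Then $S_{(2k+1,1^2)}$ and $S_{(3)}$ are indecomposable, but $S_{((2k+1,1^2),(3))}$ is decomposable.*

*Proof.* We use the Morita equivalence of Kleshchev and Muth [KM17], as set out in [MSS, §3], with the residues $0$ and $1$ interchanged. It takes $A_{2t_1}\circ\cdots\circ A_{2t_r}$ to the Schur algebra module $\Lambda^{t_1}V\otimes\cdots\otimes\Lambda^{t_r}V$. Note that $B_t\cong A_t$ when $e=2$.

Put $M=S_{(3)}$, $N=S_{(2k+1,1^2)}$ and $S=M\circ N$. The elements $y_1$ and $\psi_1$ kill $N$, and its restriction to the remaining strands is $A_2\circ A_{2k}$. This corresponds to $V\otimes\Lambda^kV$, which is uniserial with socle $\Lambda^{k+1}V$ [MSS, Proposition 5.1]. So $N$ is indecomposable and contains a copy of $S_{(2k+3)}$.

The submodule $M\circ S_{(2k+3)}$ of $S$ is semisimple, by Lemma 2.2 and Theorem 1.1. Its image under $\partial_0$ corresponds to $V\otimes\Lambda^{k+1}V$. Hence $S$ has a simple submodule $D$ such that $\partial_0D$ corresponds to the simple Weyl module $\Delta(2,1^k)$.

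The module $X=\partial_0S$ corresponds to $V\otimes V\otimes\Lambda^kV$. Its Weyl factors are labelled by $(2,1^k)$ twice, $(1^{k+2})$, $(3,1^{k-1})$ and, if $k\ge2$, $(2^2,1^{k-2})$. Since $k\equiv-1\pmod p$, the last three have different $p$-residue content from $(2,1^k)$, so they lie in other blocks. Weyl modules have no self-extensions. It follows that there is a retraction $X\to\partial_0D$.

By Lemma 2.2, $M\circ L(0)$ is simple, so it is isomorphic to $L(0)\circ M$ up to shift. Now $N$ is a quotient of $L(0)\circ A_2\circ A_{2k}$, and $M$ is a quotient of $L(0)\circ A_2$. Therefore $S$ is a quotient of $L(0)\circ L(0)\circ X$, up to shift. Both modules have image $X$ under $\partial_0$, so the kernel $K$ satisfies $\partial_0K=0$.

By Frobenius reciprocity, the retraction induces a homomorphism $L(0)\circ L(0)\circ X\to D$. It kills $K$, because $D$ is simple and $\partial_0D\ne0$. The resulting map $S\to D$ is non-zero on $D$, as one sees by applying $\partial_0$. Hence $D$ is a proper direct summand of $S$. ∎
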